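\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Av}{\mathbf{E}}

\title{Almost prime $k$-tuples without the generalised Elliott--Halberstam conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\PP(n)$ be a product of $k$ distinct linear forms with no fixed prime divisor. We prove that $\Omega(\PP(n))\leq\rho_k$ infinitely often, where $\rho_k=10,13,17,20,24,28,32$ for $k=4,\dots,10$ respectively. Lewulis obtained these values assuming $GEH[2/3]$. Our proof is unconditional, and it lowers the published unconditional bound for each of these $k$. It combines a vector-valued form of the $\varepsilon$-trick with an estimate for incomplete Kloosterman sums.
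\end{abstract}

\section{Introduction}

\subsection{State of the art}

Let $L_i(n)=A_in+B_i$, $1\leq i\leq k$, be distinct linear forms with integer coefficients and $A_i>0$, and put $\PP(n)=\prod_iL_i(n)$. The tuple $\{L_1,\dots,L_k\}$ is \emph{admissible} if no prime divides every value of $\PP$.

\begin{conj}[Dickson--Hardy--Littlewood]\label{DHL}
Every admissible $k$-tuple satisfies $\liminf_{n\to\infty}\Omega(\PP(n))=k$.
\end{conj}

This is open for every $k\geq2$. Sieve methods provide numbers $\rho_k$ such that
\begin{equation}\label{goal}
\liminf_{n\to\infty}\Omega(\PP(n))\leq\rho_k
\end{equation}
for all admissible $k$-tuples. Chen's method \cite{Chen} gives $\rho_2=3$. The recent results for $3\leq k\leq10$ are collected in Table A. The entry $6$ in its last row is due to Sono; see \cite{Lew2}, where the earlier history is also described.

\begin{center}
Table A.\\[1mm]
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}\hline
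$k$&3&4&5&6&7&8&9&10\\ \hline
Maynard \cite{May3,MayK}&7&11&15&18&22&26&30&34\\
Lewulis \cite{Lew1}&&&14&&&&&\\
Lewulis \cite{Lew2}&&&&&21&25&29&33\\ \hline
on $GEH[2/3]$, \cite{Lew1}&&10&13&17&20&24&28&32\\
on the full $GEH$, \cite{Lew2}&6&8&11&14&17&21&24&27\\ \hline
\end{tabular}
\end{center}

\subsection{Distributional claims}

The generalised Elliott--Halberstam conjecture $GEH[\theta]$ concerns Dirichlet convolutions of length $N$ in which one factor satisfies a Siegel--Walfisz condition. It predicts that they are equidistributed in arithmetic progressions, on average over moduli up to $N^\theta$. A precise formulation is given in \cite{Poly8b}. Motohashi \cite{Mot} proved it for $\theta<1/2$, and we use his theorem only through Proposition \ref{known} below.

Our other input is Weil's bound. It shows that an arbitrary sequence convolved with a \emph{smooth} one can be equidistributed well beyond the square root, provided that the moduli split into two factors (Lemma \ref{typeI}). The moduli of a Selberg sieve split in this way because its weight is a square.

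\subsection{The main result and the ideas of its proof}

We remove the hypothesis from the main theorem of \cite{Lew1}.

\begin{theorem}[Main Theorem]\label{MAIN}
Every admissible $k$-tuple satisfies \eqref{goal} with $\rho_k$ as in Table B.
\end{theorem}

\begin{center}
Table B.\\[1mm]
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$k$&4&5&6&7&8&9&10\\ \hline
$\rho_k$&10&13&17&20&24&28&32\\ \hline
\end{tabular}
\end{center}

We do not reach the last row of Table A, and we obtain nothing new for $k=3$.

We average $\Omega(\PP(n))$ against the square of a Selberg divisor sum of level $N^{3/8}$, whereas Motohashi's theorem by itself permits level $N^{1/4}$. Once the square is expanded, some terms cannot be evaluated. Lewulis \cite{Lew2} treated such terms by combining Richert's weights \cite{Ric} with the $\varepsilon$-trick of \cite{Poly8b}. One subtracts a multiple of the identity $\sum_{p\mid L_i(n)}\log p=\log L_i(n)$, so that large primes count negatively, and then discards a square. That argument is the starting point of ours.

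We make two changes. First, the multiple of the identity is allowed to vary from term to term. For each size of $p$ we then add a positive semidefinite form which cancels all the terms that we cannot evaluate. This is much cheaper than discarding one fixed square. Second, Lemma \ref{typeI} reduces the set of terms that have to be cancelled.

The technique of Lemma \ref{typeI} is standard in work on large moduli; see \cite{BFI}, and \cite{Poly8a,MayIII} for varying residue classes. Lemma \ref{kloost} is a well-known case of the $q$-analogue of van der Corput's method (cf.\ \cite{HB,Poly8a}).

\subsection{Notation}

The tuple is fixed and $N\to\infty$. Implied constants may depend on anything that is fixed. The letter $p$ is reserved for primes, and $\alpha_p=\log p/\log N$. The function $\Omega$ counts prime factors with multiplicity, and $\tau$ counts divisors. We write $\e(u)=\exp(2\pi iu)$, and $\overline m$ is the inverse of $m$ modulo the denominator over which it stands. The inner product and the norm of the real space $L^2(0,\infty)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$.

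Put
\[
\RR=\{x=(t_1,\dots,t_k)\in[0,\infty)^k\colon t_1+\dots+t_k<3/8\}.
\]
For a point $x\in[0,\infty)^k$ we always write
\[
t=t_1,\qquad a=t_2+\dots+t_k,\qquad \sigma=\max\bigl(0,1-\tfrac83(a+t)\bigr).
\]
The corresponding quantities for a second point $x'$ carry a prime. Finally, $\partial_\alpha G(x)=G(t_1+\alpha,t_2,\dots,t_k)-G(x)$.

\subsection{Constructing the sieve}

Let $W=\prod_{p<\log\log\log N}p$, and choose $\nu$ with $(\PP(\nu),W)=1$. Put
\[
X=\frac NW\Bigl(\frac{\varphi(W)\log N}{W}\Bigr)^{-k},\qquad
\Av[\phi]=\frac1X\sum_{\substack{N<n\leq2N,\ n\equiv\nu\bmod W\\ \PP(n)\text{ square-free}}}\phi(n).
\]
A \emph{product function below} $x\in\RR$ is a function $G=g_1\otimes\dots\otimes g_k$, where $g_i$ is smooth on $[0,\infty)$ and has compact support in $[0,t_i)$. As in \cite{Poly8b}, we attach to it the divisor sum
\[
\Lambda_G(n)=\prod_{i=1}^k\ \sum_{d\mid L_i(n)}\mu(d)\int_{\log d/\log N}^\infty g_i(u)\,du .
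\]
A \emph{test function} is a bounded Riemann integrable function $\Upsilon$ on $[0,2]$ which is continuous at $1$. The main terms will be $I(G,G')=\int GG'$ and
\begin{multline*}
J(\Upsilon;G,G')=\int_0^1\frac{\Upsilon(\alpha)}{\alpha}\int_{t\leq1-\alpha}\partial_\alpha G\,\partial_\alpha G'\,dx\,d\alpha\\
+\Upsilon(1)\int\Bigl(\int G\,dt\Bigr)\Bigl(\int G'\,dt\Bigr)dt_2\dots dt_k .
\end{multline*}

\subsection{Sketch of the proof}

We need to know when
\begin{equation}\label{asymp}
\Av\Bigl[\Lambda_G\Lambda_{G'}\sum_{p\mid L_1(n)}\Upsilon(\alpha_p)\Bigr]=J(\Upsilon;G,G')+o(1).
\end{equation}
The following is a special case of Propositions 7--9 of \cite{Lew2} (numbered as in the arXiv version), combined with Motohashi's theorem.

\begin{prop}[Lewulis]\label{known}
Let $G,G'$ be product functions below $x,x'\in\RR$.
\begin{enumerate}[(i)]
\item We have $\Av[\Lambda_G\Lambda_{G'}]=I(G,G')+o(1)$.
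\item A test function $\Upsilon$ satisfies \eqref{asymp} if $a+a'\leq1/2$, or if $\Upsilon(\alpha)=0$ for $\alpha>1/4$.
\item The sum of $\tau(\PP(n))|\Lambda_G(n)\Lambda_{G'}(n)|$ over those $N<n\leq2N$, $n\equiv\nu\bmod W$, for which $\PP(n)$ is not square-free is $o(X)$.
\end{enumerate}
\end{prop}

Define a symmetric function $\ell$ by
\[
\ell(a,a')=\min\Bigl(\tfrac58,\ \max\bigl(2-3a-\tfrac52a',\ \tfrac43-\tfrac32(a+a')\bigr)\Bigr)\qquad\text{for }a\leq a'.
\]
We call a pair $x,x'\in\RR$ \emph{$\alpha$-bad} if
\[
a+a'>\tfrac12\qquad\text{and}\qquad\alpha+t+t'>\ell(a,a').
\]

\begin{prop}\label{range}
Let $G,G'$ be product functions below $x,x'\in\RR$. Then \eqref{asymp} holds for every test function which vanishes at all $\alpha$ for which $x,x'$ is $\alpha$-bad.
\end{prop}

The bad pairs are cancelled by the following device.

\begin{defi}\label{corr}
A \emph{correction} consists of real numbers $C(x)$ and vectors $\xi_\alpha(x)\in L^2(0,\infty)$, for $x\in\RR$ and $0\leq\alpha\leq2$, with these properties.
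\begin{enumerate}[(a)]
\item If $x,x'$ is $\alpha$-bad, then $1+\langle\xi_\alpha(x),\xi_\alpha(x')\rangle=\alpha\min(C(x),C(x'))$.
\item We have $\xi_\alpha(x)=0$ for $\alpha\leq\max(t,1/5)$.
\item The function $\sigma\|\xi_\alpha(x)\|$ is bounded. For each $x$, the vector $\xi_\alpha(x)$ is piecewise continuous in $\alpha$ and continuous at $\alpha=1$. For each $\alpha$, it is continuous at almost every $x$.
\item We have $(1+\|\xi_\alpha(x)\|^2)/\alpha\geq1+\|\xi_1(x)\|^2$ for $5/8\leq\alpha\leq1$.
\end{enumerate}
\end{defi}

\begin{prop}\label{criterion}
Let $(C,\xi)$ be a correction. Let $\varpi$ be a positive measurable function on $\RR$ with $\int_0^{3/8-a}dt/\varpi(x)\leq1$ for all $t_2,\dots,t_k$. Put
\begin{equation}\label{V}
V(x)=\int_0^1\|\xi_\alpha(x)\|^2\frac{d\alpha}{\alpha}+(\varpi(x)-t)\|\xi_1(x)\|^2 .
\end{equation}
Let $F=f(\sigma)$, where $f$ is a nonzero real polynomial with $f(0)=0$, and put
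\[
Q(F,F)=\int F^2\,dx+\int_0^1\frac{1-\alpha}{\alpha}\int(\partial_\alpha F)^2\,dx\,d\alpha .
\]
Then
\begin{equation}\label{bound}
\liminf_{n\to\infty}\Omega(\PP(n))\leq k\,\frac{Q(F,F)+\int_\RR VF^2}{\int_\RR F^2}.
\end{equation}
\end{prop}

Thus the lack of $GEH$ costs us the potential $V$. In Section 4 we construct a correction for which $V$ is small enough.

\section{Lemmata}

\subsection{Incomplete Kloosterman sums}

\begin{lemma}\label{kloost}
Let $q=q_1q_2$ be square-free and let $c$ be an integer. Let $\mathcal A$ be an arithmetic progression with at most $M$ terms and with difference coprime to $q$. For every $\varepsilon>0$ we have
\[
\sum_{\substack{m\in\mathcal A\\(m,q)=1}}\e\Bigl(\frac{c\overline m}{q}\Bigr)\ll q^\varepsilon\Bigl(\frac{M(c,q)}{q}+\min\bigl(q^{1/2},\,M^{1/2}(q_1^{1/2}+q_2^{1/4})\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
We reduce the fraction $c/q$ and detect coprimality to $(c,q)$ by M\"obius inversion. This leaves the case $(c,q)=1$. Call the sum $S$. Completion and Weil's bound give $S\ll M/q+q^{1/2+\varepsilon}$, since the zero frequency is a Ramanujan sum of modulus $1$. This proves the first bound, and also the second when $M\geq q_2$. The second bound is trivial when $M\leq q_1$.

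Suppose that $q_1<M<q_2$, and put $K=\lfloor M/q_1\rfloor$. The term of $S$ with index $l$ equals $f_1(l)f_2(l)$, where $f_i$ is a function of the same shape to the modulus $q_i$. We shift $l$ by $q_1,2q_1,\dots,Kq_1$, which does not change $f_1$. Averaging and applying Cauchy's inequality, we get
\[
|S|^2\ll\frac MK\Bigl(M+\sum_{1\leq j<K}\max_{\mathcal I}\Bigl|\sum_{l\in\mathcal I}f_2(l+jq_1)\overline{f_2(l)}\Bigr|\Bigr),
\]
where $\mathcal I$ runs over intervals of length at most $M$. Modulo a prime $p\mid q_2$ with $p\nmid j$, the phase of the inner sum has two distinct simple poles. By Weil's bound and completion, the inner sum is $\ll q_2^{1/2+\varepsilon}(j,q_2)^{1/2}$. Hence $|S|^2\ll Mq_1+Mq_2^{1/2+2\varepsilon}$.
\end{proof}

\subsection{A large divisor of one form}

For $m,q,W$ pairwise coprime put
\[
\Delta(m;q,\kappa)=\#\{N<n\leq2N\colon n\equiv\nu\ (W),\ n\equiv\kappa\ (q),\ m\mid L_1(n)\}-\frac{N}{Wmq}.
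\]

\begin{lemma}\label{typeI}
Fix $\varepsilon>0$. Let $1\leq D\leq E\leq N^{3/8}$ and $1\leq M\leq N^{5/8-\varepsilon}$. Suppose that
\begin{equation}\label{cond}
MD^3E^{5/2}\leq N^{2-\varepsilon}\qquad\text{or}\qquad M(DE)^{3/2}\leq N^{4/3-\varepsilon}.
\end{equation}
Let $(d,e,\kappa)$ run over the triples in which $d\leq D$, $e\leq E$, the number $de$ is square-free and coprime to $W$, and $\kappa$ is a root of $L_2\cdots L_k$ modulo $de$. If $|\gamma(d,e,\kappa)|\leq N^{o(1)}$, then for some $\varepsilon'>0$ we have
\[
\sum_{\substack{m\leq M\\(m,W)=1}}\Bigl|\sum_{\substack{d,e,\kappa\\(de,m)=1}}\gamma(d,e,\kappa)\Delta(m;de,\kappa)\Bigr|\ll N^{1-\varepsilon'}.
\]
\end{lemma}

\begin{proof}
After a dyadic decomposition we may assume that $m\asymp M$, $d\asymp D$ and $e\asymp E$. We exchange $d$ and $e$, if necessary, to keep $D\leq E$. The hypotheses survive both operations. We may also fix the class of $m$ modulo $W_1=A_1W=N^{o(1)}$. Each modulus carries $N^{o(1)}$ roots $\kappa$.

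Let $\eta>0$ be small in terms of $\varepsilon$, and write $\lessapprox$ for an inequality up to a factor $N^{O(\eta)}$. The condition $N<n\leq2N$ restricts $L_1(n)/N$ to an interval of length $A_1$. We replace the indicator of that interval by a smooth function $\Psi$ which differs from it only within $N^{-\eta}$ of the endpoints and satisfies $\Psi^{(j)}\ll_jN^{j\eta}$. We adjust the main terms accordingly. By the divisor bound, this costs $N^{1-\eta+o(1)}$ in total.

Write $L_1(n)=ml$. The congruences become $ml\equiv L_1(\nu)\bmod W_1$ and $ml\equiv L_1(\kappa)\bmod de$. We apply Poisson summation in $l$. The zero frequency cancels the main term, and up to a negligible error there remains
\[
\frac{N}{mdeW_1}\sum_{0<|h|\leq H}\widehat\Psi\Bigl(\frac{hN}{mdeW_1}\Bigr)\e\Bigl(\frac{hL_1(\kappa)\overline{mW_1}}{de}\Bigr)\e\Bigl(\frac{hL_1(\nu)\overline{mde}}{W_1}\Bigr),
\]
where $H=MDEN^{2\eta-1}$. We may assume that $H\geq1$. The last factor is independent of $m$, and the factor $\widehat\Psi$ has total variation $\lessapprox1$ in $m$.

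Let $S$ be the total contribution of these terms. We apply Cauchy's inequality in $m$, $e$ and $\kappa\bmod e$, expand the square, and remove the smooth factors by partial summation. This gives
\[
S^2\lessapprox\Bigl(\frac{N}{MDE}\Bigr)^2ME\cdot\Sigma,\qquad
\Sigma=\sum_e\sum_{d,d',h,h'}\max\Bigl|\sum_{\substack{m\in\mathcal A\\(m,q)=1}}\e\Bigl(\frac{c\overline m}{q}\Bigr)\Bigr|.
\]
Here $q=e[d,d']$ is square-free, and
\[
\frac cq\equiv\frac{hL_1(\kappa)\overline{W_1}}{de}-\frac{h'L_1(\kappa')\overline{W_1}}{d'e}\pmod 1 .
\]
The maximum is over roots with $\kappa\equiv\kappa'\bmod e$, and over progressions $\mathcal A$ with difference $W_1$ and $O(M)$ terms.

A prime dividing both $L_1(\kappa)$ and $L_i(\kappa)$, where $i\neq1$, divides $A_1B_i-A_iB_1\neq0$, and so divides $W$. Hence $(L_1(\kappa),e)=1$ and
\[
(c,q)/q\leq(c,e)/e=(hd'-h'd,e)/e .
\]
There are $\lessapprox DH$ quadruples with $hd'=h'd$. For any other quadruple, the sum of $(hd'-h'd,e)/e$ over $e\asymp E$ is $\lessapprox1$. We apply Lemma \ref{kloost} with $q_1=d$ and $q_2\ll DE$. Since $D^{1/2}\leq(DE)^{1/4}$, we get
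\[
\Sigma\lessapprox MEDH+MD^2H^2+ED^2H^2\min\bigl(DE^{1/2},M^{1/2}(DE)^{1/4}\bigr).
\]
Therefore
\[
\frac{S^2}{N^2}\lessapprox\frac{ME}{N}+\frac{M^2D^2E}{N^2}+\frac{\min\bigl(MD^3E^{5/2},\,M^{3/2}(DE)^{9/4}\bigr)}{N^2}.
\]
The first and the third terms are at most $N^{-\varepsilon}$. So is the second, by \eqref{cond} and the inequality
\[
M^2D^2E\leq\min\bigl(M^{16/11}(MD^3E^{5/2})^{6/11},\ M\cdot M(DE)^{3/2}\bigr).\qedhere
\]
\end{proof}

\section{Proofs of Propositions \ref{range} and \ref{criterion}}

\subsection{Proof of Proposition \ref{range}}

By Proposition \ref{known}(ii), linearity and symmetry, we may assume that $a\leq a'$, that $a+a'>1/2$, and that $\Upsilon$ vanishes outside the range
\[
1/4<\alpha\leq\ell(a,a')-t-t'.
\]
Then $a,a'>1/8$, so $t,t'<1/4$. By Proposition \ref{known}(iii) we may drop the condition that $\PP(n)$ is square-free.

We expand $\Lambda_G$ and $\Lambda_{G'}$ as sums over $d_i\mid L_i(n)$ and $e_i\mid L_i(n)$ respectively. The prime $p$ exceeds $d_1$ and $e_1$. Put
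\[
m=p[d_1,e_1],\qquad d=\prod_{i\geq2}d_i,\qquad e=\prod_{i\geq2}\frac{e_i}{(d_i,e_i)}.
\]
The sum over $n$ is empty unless $W,m,[d_2,e_2],\dots,[d_k,e_k]$ are pairwise coprime. In that case the conditions $[d_i,e_i]\mid L_i(n)$ for $i\geq2$ say that $n\equiv\kappa\bmod de$, for one root $\kappa$ of $L_2\cdots L_k$.

The coefficient of each term is a bounded function of $(p,d_1,e_1)$ times a bounded function of the other variables. Each $m$ and each triple $(d,e,\kappa)$ arises in $N^{o(1)}$ ways. We have $d\leq N^a$ and $e\leq N^{a'}$. Since $g_1$ has compact support in $[0,t)$, we also have $m\leq N^{\ell(a,a')-\varepsilon}$ for some fixed $\varepsilon>0$. By Lemma \ref{typeI}, our sum equals
\[
\sum_p\frac{\Upsilon(\alpha_p)}{p}\cdot\frac NW\sum_{d_i,e_i}\frac{\lambda_{d_1,\dots,d_k}\lambda'_{e_1,\dots,e_k}}{\prod_i[d_i,e_i]}+o(X).
\]
Here $\lambda,\lambda'$ are the coefficients of $\Lambda_G,\Lambda_{G'}$, and the coprimality conditions are retained.

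Since $p>N^{1/4}$, we may drop the coprimality to $p$ at a cost of $N^{3/4+o(1)}$. The factor after the dot is then the main term of $\sum_n\Lambda_G(n)\Lambda_{G'}(n)$, and it differs from this sum by $O(N^{3/4+o(1)})$. By parts (i) and (iii) of Proposition \ref{known}, it equals $(I(G,G')+o(1))X$. By Mertens' theorem, the sum over $p$ tends to $\int\Upsilon(\alpha)\,d\alpha/\alpha$.

Finally, for $1/4<\alpha\leq5/8$ we have $\partial_\alpha G=-G$ and $\partial_\alpha G'=-G'$, and the restriction on the first variable in $J$ is vacuous. As $\Upsilon(1)=0$, the limit is $J(\Upsilon;G,G')$. \qed

\subsection{Proof of Proposition \ref{criterion}}

Take a smooth $\chi\geq0$ supported on $[-1,1]$ with $\sum_{j\in\mathbf Z}\chi(u-j)=1$. Fix a small $h>0$. For $x\in\{2h,3h,\dots\}^k$ put
\[
\chi_x(u_1,\dots,u_k)=\prod_{i=1}^k\chi\Bigl(\frac{u_i-t_i}{h}+2\Bigr).
\]
These functions form a partition of unity on $[0,\infty)^k$. From now on, sums over $x$ and $x'$ run through the grid points in $\RR$. For these points $\chi_x$ is a product function below $x$. Put
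\[
F_h=\sum_xF(x)\chi_x,\qquad\Lambda_x=\Lambda_{\chi_x},\qquad\Lambda=\sum_xF(x)\Lambda_x .
\]
Then $\Av[\Lambda^2]=I(F_h,F_h)+o(1)$.

If $\PP(n)$ is square-free, then
\begin{align*}
\Omega(L_1(n))\Lambda^2&\leq\sum_{p\mid L_1(n)}\Bigl(\Lambda^2+\Bigl\|\sum_xF(x)\Lambda_x\,\xi_{\alpha_p}(x)\Bigr\|^2\Bigr)\\
&=\sum_{x,x'}F(x)F(x')\Lambda_x\Lambda_{x'}\Bigl(C_{x,x'}\frac{\log L_1(n)}{\log N}+\sum_{p\mid L_1(n)}\Upsilon_{x,x'}(\alpha_p)\Bigr),
\end{align*}
where
\[
C_{x,x'}=\min(C(x),C(x')),\qquad\Upsilon_{x,x'}(\alpha)=1+\langle\xi_\alpha(x),\xi_\alpha(x')\rangle-\alpha C_{x,x'}.
\]
By (a) and (c), Proposition \ref{range} applies to every $\Upsilon_{x,x'}$. Moreover, $\log L_1(n)/\log N=1+o(1)$, and $\Av[|\Lambda_x\Lambda_{x'}|]\ll1$ by Cauchy's inequality.

For $g$ supported on $[0,1]$ we have
\[
\int_0^1\int_0^{1-\alpha}(g(t+\alpha)-g(t))^2\,dt\,d\alpha=\int g^2-\Bigl(\int g\Bigr)^2 .
\]
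Hence $J(\alpha;G,G')=I(G,G')$, where $\alpha$ stands for the identity function. The terms containing $C_{x,x'}$ therefore cancel in the limit $N\to\infty$. With $\Xi_\alpha=\sum_xF(x)\xi_\alpha(x)\chi_x$ we obtain
\begin{multline*}
\limsup_{N\to\infty}\Av[\Omega(L_1(n))\Lambda^2]\leq I(F_h,F_h)+J(1-\alpha;F_h,F_h)\\
+\int_0^1\int_{t\leq1-\alpha}\|\partial_\alpha\Xi_\alpha\|^2\,dx\,\frac{d\alpha}{\alpha}+\int\Bigl\|\int\Xi_1\,dt\Bigr\|^2dt_2\dots dt_k .
\end{multline*}

Now let $h\to0$. The function $F$ is Lipschitz, so the $F_h$ are uniformly Lipschitz and tend to $F$ uniformly. By (b) and (c), the $\Xi_\alpha$ are uniformly bounded, vanish for $\alpha\leq1/5$, and tend to $F\xi_\alpha$ almost everywhere. Thus dominated convergence applies to every term.

We have $\partial_\alpha(F\xi_\alpha)=-F\xi_\alpha$ by (b), and $\partial_\alpha F=-F$ for $t>1-\alpha$. By Cauchy's inequality,
\[
\Bigl\|\int F\xi_1\,dt\Bigr\|^2\leq\int\varpi F^2\|\xi_1\|^2\,dt .
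\]
So the limit is at most
\[
Q(F,F)+\int_\RR F^2\Bigl(\int_0^1\|\xi_\alpha\|^2\frac{d\alpha}{\alpha}+\varpi\|\xi_1\|^2-\int_{1-t}^1\Bigl(\frac{1+\|\xi_\alpha\|^2}{\alpha}-1\Bigr)d\alpha\Bigr)dx .
\]
Since $t<3/8$, property (d) bounds this by $Q(F,F)+\int VF^2$.

The weight $\Lambda^2$ is symmetric in the forms, so the same bound holds for each $L_i$. Summing over $i$ and dividing by $\Av[\Lambda^2]$ gives \eqref{bound}. \qed

\section{Proof of the main theorem}

\subsection{Setup}

We use the coordinates $z=8a-1$ and $y=8t$. They range over the triangle $z\geq-1$, $y\geq0$, $z+y<2$. Put
\[
s=2-z-y=3\sigma,\qquad v=2-z-\frac y2,\qquad w=\frac23-\frac32a-t=\frac{23-9z-6y}{48}.
\]
Note that $w\geq5/48$. For $0<z\leq1$ define
\[
(r,Y)=\begin{cases}(15,\,2)&\text{if }0<z\leq1/2,\\(12,\,1)&\text{if }1/2<z\leq3/4,\\(10,\,3/4)&\text{if }3/4<z\leq1.\end{cases}
\]
We divide the part of $\RR$ on which $z>0$ into the sets
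\[
\UU_1=\{z>1\},\qquad\UU_2=\{0<z\leq1,\ y>Y\},\qquad\LL=\{0<z\leq1,\ y\leq Y\},
\]
and we put $\UU=\UU_1\cup\UU_2$. Set
\[
C=1+\frac1v\ \text{ on }\UU_1,\qquad C=3\ \text{ on }\UU_2,\qquad C=\frac{r}{r-3-y}\ \text{ on }\LL,
\]
and write $\delta=1/C$. Next, set
\[
\alpha_0=w+\frac5{48}\ \text{ on }\UU,\qquad\alpha_0=\frac{30-13z-6y}{48}\ \text{ on }\LL .
\]
For $\alpha>\alpha_0$ define
\[
C^*_\alpha=\begin{cases}C&\text{on }\UU,\text{ if }\alpha\geq\delta,\\ 1/(2\alpha-2w)&\text{on }\UU,\text{ if }\alpha<\delta,\\ 1+1/\min(z,4\alpha-4\alpha_0)&\text{on }\LL,\end{cases}
\]
and put
\begin{equation}\label{xi}
b=\alpha C-1,\qquad b^*=\alpha C^*_\alpha-1,\qquad\xi_\alpha(x)=\frac{b}{b^*}\,\mathbf 1_{[0,b^*]} .
\end{equation}
We take $\xi_\alpha(x)=0$ if $b=0$ or $\alpha\leq\alpha_0$. For $z\leq0$ we take $C=1$ and $\xi_\alpha=0$.

Two observations show that $b^*>0$ wherever it is needed. First, we claim that
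\begin{equation}\label{delta}
\delta\leq2w\qquad\text{and}\qquad1-\alpha_0/\delta\leq9/40\qquad\text{on }\UU .
\end{equation}
On $\UU_2$ this follows from $48w\geq11-3z\geq8$. On $\UU_1$ we have $y\leq2\min(v,1-v)$, so
\[
48w=5+9v-\tfrac32y\geq\max(5+6v,\,2+12v).
\]
The first inequality in \eqref{delta} now follows, for $v\leq1/2$ and $v\geq1/2$ respectively, from
\begin{align*}
(5+6v)(1+v)-24v&=(1-2v)(5-3v),\\
(2+12v)(1+v)-24v&=2(2v-1)(3v-1).
\end{align*}
For the second, we have
\[
1-\frac{\alpha_0}{\delta}\leq\frac{29-7/v-12v}{48}\leq\frac{29-2\sqrt{84}}{48}<\frac9{40}.
\]
In particular, on $\UU$ we have $b^*=(2w-\alpha)/(2\alpha-2w)>0$ for $\alpha_0<\alpha<\delta$.

Second, on $\LL$ let $0\leq u\leq z$ and $\alpha\geq\alpha_0+u/4$. Then
\begin{equation}\label{pos}
\alpha(1+u)-u\geq\tfrac14(1-u)^2+(\alpha_0-\tfrac14)(1+u)\geq\tfrac1{96}.
\end{equation}
Indeed, $\alpha_0\geq23/96$ on the rectangle $[0,\frac12]\times[0,2]$ of pairs $(z,y)$, and $\alpha_0\geq25/96$ on $[\frac12,\frac34]\times[0,1]$ and on $[\frac34,1]\times[0,\frac34]$. So \eqref{pos} holds on all three closed rectangles, and $b^*\geq1/96$ on $\LL$.

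\begin{lemma}\label{iscorr}
The pair $(C,\xi)$ is a correction.
\end{lemma}

\begin{proof}
Let $x,x'$ be $\alpha$-bad. Then $z,z'>0$, and at least one of the points lies in $\UU_1$. By \eqref{xi}, property (a) will follow if we can order the pair so that
\begin{equation}\label{order}
C(x)\leq C(x'),\quad\alpha>\max(\alpha_0,\alpha_0'),\quad\alpha\geq\delta',\quad C^*_\alpha(x)\leq C(x').
\end{equation}
For then $\xi_\alpha(x')$ is the indicator of an interval containing $[0,b^*]$, and the inner product is $b$.

Suppose that both points lie in $\UU$, and order them so that $\delta'\leq\delta$. Since $\frac43-\frac32(a+a')<\frac58$, badness gives $\alpha>w+w'$. Hence $\alpha>\max(\alpha_0,\alpha_0')$. By \eqref{delta} we also have $\alpha>(\delta+\delta')/2\geq\delta'$ and $\delta'\leq2w'<2\alpha-2w$. This proves \eqref{order}.

Otherwise we may take $x\in\LL$ and $x'\in\UU_1$, so that $C(x)\leq8/5<C(x')$. We have $v'\leq2-z'<z$. The mean of the two expressions in the maximum defining $\ell$ is $(61-27z+24(2-z'))/96$. As $2-z'<z\leq1$, it follows that
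\[
\ell(a,a')\geq\frac{30-13z+12(2-z')}{48}.
\]
Badness therefore gives $\alpha>\alpha_0+v'/4$. Thus $v'<\min(z,4\alpha-4\alpha_0)$, which means that $C^*_\alpha(x)<C(x')$. Since $b^*>0$, we get $\alpha>\delta'$. As before, $\alpha>w+w'\geq\alpha_0'$. This proves \eqref{order}, and hence (a).

Inserting $y\leq2-z$ in the definitions gives $\alpha_0\geq\max(t,5/24)$, which is (b).

We have $\|\xi_\alpha\|^2=b^2/b^*$ whenever $\xi_\alpha\neq0$. This is bounded on $\LL$. On $\UU$ it equals $\alpha C-1\ll1/\sigma$ for $\alpha\geq\delta$, while \eqref{delta} gives
\begin{equation}\label{tail}
\|\xi_\alpha\|^2\leq\frac{(\delta-\alpha)(2\alpha-\delta)}{\delta^2}\qquad\text{for }\alpha_0<\alpha<\delta .
\end{equation}
The continuity requirements are clear from the definitions, so (c) holds.

Finally, let $5/8\leq\alpha\leq1$. On $\UU$ we have $(1+\|\xi_\alpha\|^2)/\alpha=C$. On $\LL$ we have $\alpha\geq\alpha_0+z/4$, so $C^*=C^*_\alpha=1+1/z$ and
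\[
\frac{1+\|\xi_\alpha\|^2}{\alpha}=\frac{(C^*-C)^2}{C^*-1/\alpha}+2C-C^* .
\]
This decreases with $\alpha$. The case $z\leq0$ is trivial, so (d) holds.
\end{proof}

\subsection{The upper bound for $V$}

Put $T=3/8-a$. We choose
\[
\varpi=\frac{T^2}{2(T-t)}\quad\text{for }z>1,\qquad\varpi=t+\frac{7T}{12}\quad\text{for }z\leq1 .
\]
Then $\int_0^Tdt/\varpi$ equals $1$ in the first case and $\log(19/7)<1$ in the second. We construct an explicit majorant $V^\sharp$ of the function \eqref{V}. For $z\leq0$ we take $V^\sharp=V=0$.

\subsubsection{The region $\UU$}

The range $\alpha\geq\delta$ contributes at most $\int_\delta^1(C-1/\alpha)\,d\alpha=C-1-\log C$ to the integral in \eqref{V}. In the remaining range we substitute $\alpha=\delta(1-u)$. By \eqref{delta} and \eqref{tail}, its contribution is at most
\[
\int_0^{9/40}\frac{u(1-2u)}{1-u}\,du\leq\int_0^{9/40}u(1-u)\,du<0.022 .
\]
We also have $\|\xi_1\|^2=C-1$. On $\UU_1$ we may therefore take
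\begin{equation}\label{VU}
V^\sharp=\frac1v-\log\Bigl(1+\frac1v\Bigr)+0.022+\frac{s^2+y^2}{16sv}.
\end{equation}
On $\UU_2$ we have $z>1/2$ and $T<3/16$, so $V\leq2-\log3+0.022+7/32$. There we take $V^\sharp=1.15$.

\subsubsection{The region $\LL$}

Put
\[
R(\beta,u)=\frac{1}{(1-\beta)(1-\beta-\beta u)},\qquad\beta_*=\frac{3+y}{r},\qquad\beta_1=\frac{3+y}{8},
\]
so that $C=1/(1-\beta_*)$. For $\alpha=1-\beta>\alpha_0$ and $u=\min(z,4\alpha-4\alpha_0)$ we have
\[
\|\xi_\alpha\|^2/\alpha=C^2(\beta-\beta_*)^2\,uR(\beta,u).
\]
We split the integral in \eqref{V} at $\beta=\beta_1$ and at $\beta=\beta_1+z/48$. This gives $V=z\Phi(z,y)$, where
\begin{multline}\label{Phi}
\Phi=\frac7{96}(2-z)(C-1)^2+C^2\int_0^1\Bigl(\beta_1^3\Bigl(\zeta-\frac8r\Bigr)^2R(\beta_1\zeta,z)\\
+\frac z{48}(\beta_2-\beta_*)^2R(\beta_2,z)+\frac{z\zeta}{4}(\beta_3-\beta_*)^2R(\beta_3,z\zeta)\Bigr)d\zeta,
\end{multline}
with $\beta_2=\beta_1+\zeta z/48$ and $\beta_3=\beta_1+(13-12\zeta)z/48$.

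Fix one of the three closed rectangles, together with its value of $r$. Since $r>8$, the second summand in \eqref{Phi} is a power series in $z$ and $y$ with nonnegative coefficients. By \eqref{pos} it converges on the rectangle. The first summand is linear in $z$ and convex in $y$. Hence $\Phi$ is convex in each variable separately. It therefore lies below its piecewise bilinear interpolant on any rectangular grid.

Each value of $\Phi$ is the integral of a rational function of one variable. Numerical values, rounded upwards, are given in Table C. For each $r$, the entries shown form the grid that we use.

\begin{center}
Table C. Upper bounds for $\Phi(z,y)$.\\[1mm]
\begin{tabular}{|c|c|c|c|c|c|c|c|}\hline
$r$&$z$&$y=0$&$y=1/4$&$y=1/2$&$y=3/4$&$y=1$&$y=2$\\ \hline
15&$0$&0.021&&0.035&&0.059&0.167\\
15&$1/2$&0.043&&0.082&&0.163&1.060\\ \hline
12&$1/2$&0.043&0.058&0.079&&0.148&\\
12&$3/4$&0.070&0.098&0.141&&0.336&\\ \hline
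10&$3/4$&0.071&0.098&0.136&0.195&&\\
10&$1$&0.125&0.189&0.313&0.740&&\\ \hline
\end{tabular}
\end{center}

On $\LL$ we take $V^\sharp$ to be $z$ times the piecewise bilinear interpolant of these entries.

\subsection{Calculating the integrals}

We choose $F=\sigma+c\sigma^3$, with $c$ depending on $k$. Put
\[
I_j=\int_\RR\sigma^j\,dx=\Bigl(\frac38\Bigr)^k\frac{j!}{(j+k)!},
\]
so that $\int F^2=I_2+2cI_4+c^2I_6$.

\subsubsection{Calculating $Q$}

Extend $Q$ to a symmetric bilinear form. For $\alpha\geq3/8$ we have $\partial_\alpha F=-F$. For $\alpha=3u/8$ with $0\leq u\leq1$, the shift by $\alpha$ replaces $\sigma$ by $\max(0,\sigma-u)$. The binomial theorem gives
\[
\int_\RR\sigma^l\max(0,\sigma-u)^m\,dx=\sum_{i=0}^l\binom liu^i(1-u)^{k+l+m-i}I_{l+m-i}.
\]
The remaining integrals over $u$ are beta integrals, together with
\[
\int_0^1\frac{1-(1-u)^j}{u}\,du=H_j:=1+\frac12+\dots+\frac1j .
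\]
We find that $Q(\sigma,\sigma)=Q_2I_2$, $Q(\sigma,\sigma^3)=Q_4I_4$ and $Q(\sigma^3,\sigma^3)=Q_6I_6$, where
\begin{align*}
Q_2&=\log\frac83+H_{k+2}-1+\frac{3}{4(k+3)},\\
Q_4&=\log\frac83+H_{k+4}-\frac43+\frac{33}{32(k+5)},\\
Q_6&=\log\frac83+H_{k+6}-\frac{37}{30}+\frac{15}{16(k+7)}.
\end{align*}

\subsubsection{Calculating the potential term}

For $j=2,4,6$ put
\begin{equation}\label{Vj}
V_j=\frac1{I_j}\int_\RR V^\sharp\sigma^j\,dx=\frac{(j+k)!}{3^{j+k}\,j!\,(k-2)!}\int_0^2\int_0^{2-z}V^\sharp\,(1+z)^{k-2}s^j\,dy\,dz .
\end{equation}
For $z\leq1$ the integrand is piecewise polynomial. For $z>1$ it is elementary, by \eqref{VU}. There the substitution $y=(2-z)\theta$ gives $v=(2-z)(1-\theta/2)$, which separates the variables in every term except $\log(1+v)$.

Numerical upper bounds for \eqref{Vj} are listed in Table D. For instance, let $k=7$, which is the tightest case. The range $z>1$ contributes less than $0.3062$, $0.0763$ and $0.0188$ to $V_2$, $V_4$ and $V_6$ respectively. The range $z\leq1$ contributes less than $0.0595$, $0.0375$ and $0.0227$. In this case $Q_2<2.8848$, $Q_4<2.7534$ and $Q_6<2.9946$.

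\subsection{Proof of Theorem \ref{MAIN}}

By Proposition \ref{criterion}, Lemma \ref{iscorr} and the inequality $V\leq V^\sharp$, we have
\begin{equation}\label{final}
\liminf_{n\to\infty}\Omega(\PP(n))\leq k\,\frac{(Q_2+V_2)I_2+2c(Q_4+V_4)I_4+c^2(Q_6+V_6)I_6}{I_2+2cI_4+c^2I_6}.
\end{equation}
Our choices of $c$ and the resulting bounds are as follows.

\begin{center}
Table D. The last four columns are upper bounds.\\[1mm]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$k$&$c$&$V_2$&$V_4$&$V_6$&right side of \eqref{final}\\ \hline
4&3&0.116&0.026&0.008&\textbf{10.46}\\
5&5&0.190&0.048&0.016&\textbf{13.80}\\
6&9&0.275&0.078&0.027&\textbf{17.32}\\
7&19&0.366&0.114&0.042&\textbf{20.99}\\
8&40&0.463&0.158&0.062&\textbf{24.83}\\
9&80&0.562&0.206&0.085&\textbf{28.80}\\
10&130&0.663&0.258&0.113&\textbf{32.93}\\ \hline
\end{tabular}
\end{center}

The left side of \eqref{final} is an integer. Taking integer parts in the last column gives Table B. \qed

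\end{document}
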